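\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\begin{document}
\begin{center}ON THE DIFFEOMORPHISM TYPE OF DEFINABLE GROUPS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
ABSTRACT. We prove that a definably compact group $G$ in an o-minimal expansion of a real closed field $R$ is definably $C^r$-diffeomorphic, for every finite $r$, to the set of $R$-points of the compact Lie group $\LL(G)=G/G^{00}$. This includes abelian groups of dimension four, a case which Baro and Berarducci left open even for homeomorphisms. The diffeomorphism can be chosen close to the projection $G\to\LL(G)$ and equivariant under any given linear subgroup of $G$. As applications we describe definably compact homogeneous spaces and non-compact definable groups.
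\end{quote}

\section{Introduction}
Let $\mathcal R$ be a sufficiently saturated o-minimal expansion of a real closed field $R$. By the solution of Pillay's conjectures \cite{BOPP,HPP1}, every definably compact definable group $G$ comes with a projection $\pi:G\to\LL(G):=G/G^{00}$ onto a compact Lie group of the same dimension. Compact Lie groups are real algebraic, so we can form the group of $R$-points $\LL(G)(R)$. In general it is not definably isomorphic to $G$. The subject of this paper is whether the two are the same as spaces.

Baro \cite[Thm.1.2]{Ba} proved that if $G$ is definably connected and its underlying space is semialgebraic without parameters, then $G(\RR)$ is homotopy equivalent to $\LL(G)$. Berarducci and Mamino \cite{BM} showed independently that $\LL(G)$ determines the definable homotopy type of $G$. Later, Mamino \cite{Ma} proved that $G$ is definably homeomorphic to the product of its commutator subgroup and an abelian group. Baro and Berarducci \cite{BB} proved that a definably connected definably compact abelian group is definably homeomorphic to a torus, provided that it is semialgebraic or that its dimension is not $4$. Together, these results give a definable homeomorphism $G\to\LL(G)(R)$ when $G$ is semialgebraic or $\dim Z(G)\neq4$.

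The argument of \cite{BB} rests on the classification of PL homotopy tori, which is not available in dimension $4$. That case is left open there, and to our knowledge it has remained so. We remove the restriction, and we obtain diffeomorphisms.

\begin{teo}\label{main}
Let $G$ be a definably compact definable group and let $r\in\mathbb N$. Then $G$ is definably $C^r$-diffeomorphic to $\LL(G)(R)$. In particular, for every $n$, a definably connected definably compact abelian definable group of dimension $n$ is definably $C^r$-diffeomorphic to $SO(2,R)^n$.
\end{teo}

Saturation serves only to define $\LL(G)$. If this group is realized over the real algebraic numbers, the conclusion descends to any elementary substructure over which $G$ is defined.

The diffeomorphism can also be made to respect part of the group structure. We say that a definably compact group is \emph{linear} if it is definably isomorphic to a subgroup of some $GL(N,R)$. Finite groups and definably compact semisimple groups are linear.

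\begin{teo}\label{equi}
Let $G$ be a definably compact definable group, with $\LL(G)$ realized as a group of orthogonal matrices, and let $H$ be a linear definable subgroup of $G$. For every $r\in\mathbb N$ and every real $\eps>0$ there is a definable $C^r$-diffeomorphism $h:G\to\LL(G)(R)$ such that
\begin{itemize}
\item[\rm(i)] $|h(x)-\pi(x)|<\eps$ for all $x\in G$,
\item[\rm(ii)] $h(axb)=h(a)h(x)h(b)$ for all $x\in G$ and $a,b\in H$,
\item[\rm(iii)] $h(H)=\pi(H)(R)$.
\end{itemize}
\end{teo}

The linearity of $H$ is necessary, and $\eps$ cannot be taken infinitesimal (see Remark \ref{sharp}). A homotopy equivalence equivariant under a finite subgroup was constructed in \cite{BM}. Combining Theorem \ref{main} with Shiota's Hauptvermutung, we get the following strengthening of \cite[Thm.1.2]{Ba} and a counterpart of \cite[Cor.1.3]{Ba}.

\begin{cor}\label{class}
Let $G$ and $H$ be definably compact definable groups.
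\begin{itemize}
\item[\rm(i)] If the underlying space of $G$ is a semialgebraic set defined without parameters, then $G(\RR)$ is semialgebraically homeomorphic to $\LL(G)$.
\item[\rm(ii)] $G$ and $H$ are definably homeomorphic if and only if $\LL(G)$ and $\LL(H)$ are PL homeomorphic.
\item[\rm(iii)] If $\LL(G)$ and $\LL(H)$ are diffeomorphic, then $G$ and $H$ are definably $C^r$-diffeomorphic for every $r\in\mathbb N$.
\end{itemize}
\end{cor}

\begin{cor}\label{general}
Let $G$ be a definably connected definable group and let $r\in\mathbb N$.
\begin{itemize}
\item[\rm(i)] If $G$ is definably compact and $H$ is any definable subgroup, then $G/H$ is definably $C^r$-diffeomorphic to $\LL(G)(R)/\LL(H)(R)$.
\item[\rm(ii)] In general, $G$ is definably $C^r$-diffeomorphic to $L(R)\times R^s$ for some compact connected Lie group $L$ and some $s\geq0$.
\end{itemize}
\end{cor}

The proof of Theorem \ref{equi} is the same in all dimensions, and uses neither surgery nor the Hauptvermutung. The main case is the abelian one, where we need a substitute for the exponential map. As in \cite[\S4]{Ba}, we consider sums of paths $\gamma_1(t_1)+\dots+\gamma_n(t_n)$, but now we need such a map to be a local diffeomorphism. In Section \ref{s:paths} we find paths whose tangent directions are independent and almost constant. The norm in which this holds is obtained by putting the tangent vectors in radial isotropic position, an idea taken from Barthe \cite{Bar} and Forster \cite{Fo}. In Section \ref{s:abelian} these paths give global coordinates on the universal cover. We make the coordinates periodic by solving a fixed point equation, somewhat as in the centre of mass constructions of Riemannian geometry \cite{GK}. Section \ref{s:groups} treats general groups, following the strategy of \cite{BM} of gluing an equivariant map on the centre to an isomorphism on the semisimple part.

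\section{Notation and preliminaries}
Definable means definable in $\mathcal R$ with parameters. We write $I=[0,1]\subset R$, and definable paths are continuous. We fix a field embedding $\RR\subset R$, and denote by $V$ the convex hull of $\ZZ$ in $R$ and by $\st:V\to\RR$ the standard part. A subset of $R^n$, or a map into $R^n$, is called \emph{bounded} only if it is bounded by a real constant. By \emph{transfer} we mean an application of the Tarski--Seidenberg principle. For basic o-minimality see \cite{vdD}.

We fix an integer $r\geq2$, which is no loss of generality. Definable groups and their coset spaces have canonical structures of definable $C^r$-manifolds, for which definable homomorphisms are $C^r$ (see \cite{OPP,PPS1}). For definable groups $H_1\leq H_2\leq G$, the base of $G/H_1\to G/H_2$ has a finite cover by definable open sets admitting definable $C^r$ sections. Indeed, a definable section is $C^r$ off a closed set of smaller dimension, and one takes translates. We also use definable $C^r$ partitions of unity subordinate to finite definable open covers of definable submanifolds of $R^N$ (see \cite{Es} or \cite[Lem.2.6]{Fu}).

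Compact Lie groups are regarded as subgroups of some $O(N,\RR)$, and matrices carry the Hilbert--Schmidt norm. These groups, and the continuous homomorphisms between them, are algebraic and so extend to $R$.

\begin{fact}\label{f:pi}
Let $G$ be a definably compact definable group.
\begin{itemize}
\item[\rm(i)] {\rm\cite{BOPP,HPP1}} The fibres of $\pi$ are open, and $\pi$ maps definable sets to closed sets. If $C\subset U\subset\LL(G)$ with $C$ closed and $U$ open, then $\pi^{-1}(C)\subset D\subset\pi^{-1}(U)$ for some definable $D$, which can be taken open or closed.
\item[\rm(ii)] {\rm\cite{Be}} The functor $\LL$ is exact and preserves products, and $\LL(H)=\pi(H)$ for every definable $H\leq G$. If $L$ is a compact Lie group then $\LL(L(R))=L$, with projection $\st$.
\item[\rm(iii)] {\rm(Compact domination, \cite{HP,HPP2})} If $X\subset G$ is definable and $\dim X<\dim G$, then $\pi(X)$ has Haar measure zero.
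\end{itemize}
\end{fact}

\begin{fact}{\rm\cite[Thm.4.4, Cor.6.4]{HPP2}}\label{f:str}
Let $G$ be definably compact, $Z=Z(G^0)^0$ and $S=[G^0,G^0]$. Then $S$ is definable, definably connected and semisimple, $G^0=ZS$, and $Z\cap S$ is finite. A definably connected semisimple definable group is definably isomorphic to a semialgebraic group defined without parameters.
\end{fact}

Let $A$ be a definably connected definably compact abelian definable group of dimension $n\geq1$, and identify $\LL(A)$ with $\RR^n/\ZZ^n$. The o-minimal universal cover $p:\tA\to A$ is a locally definable $C^r$ group, definably path connected and definably simply connected.

\begin{fact}{\rm\cite{BM}}\label{f:cover}
The projection $\pi$ lifts to a surjective homomorphism $\tp:\tA\to\RR^n$ which maps $\ker p$ isomorphically onto $\ZZ^n$.
\end{fact}

Thus $\tA$ is the fibre product of $A$ and $\RR^n$ over $\RR^n/\ZZ^n$. Over a small ball of $\RR^n$ it is identified with a subset of $A$, and its definable subsets are the finite unions of definable sets lying over such balls. We call $X\subset\tA$ \emph{bounded} if $\tp(X)$ is bounded or, equivalently, if $X$ is contained in a definably compact definable subset. A map on $\tA$ or on $V^n$ is \emph{locally definable} if its restrictions to definable subsets are definable.

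Finally, we need the matroid intersection theorem for vectors.

\begin{fact}{\rm\cite{Ed}}\label{f:edmonds}
Let $(x_\omega)_{\omega\in\Omega}$ and $(y_\omega)_{\omega\in\Omega}$ be finite families of vectors in two real vector spaces. The largest size of a subset of $\Omega$ on which both families are linearly independent is the minimum, over $D\subset\Omega$, of
$$d(D)=\dim\spn\{x_\omega:\omega\in D\}+\dim\spn\{y_\omega:\omega\notin D\}.$$
\end{fact}

Note that $d(D\cup D')+d(D\cap D')\leq d(D)+d(D')$. Hence the union of all the minimizers of $d$ is again a minimizer.

\section{Definable paths in abelian groups}\label{s:paths}
In this section and the next, $A$ is as in Fact \ref{f:cover}, written additively. All tangent spaces of $\tA$ are identified by translation with $\fa=T_0\tA$, so that the derivative of a sum of paths is the sum of their derivatives. The \emph{displacement} of a definable path $\gamma$ in $\tA$ on $[t,t']$ is $\tp\gamma(t')-\tp\gamma(t)\in\RR^n$. We first show that projections of definable paths are rectifiable.

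\begin{lema}\label{rect}
Let $\gamma:I\to\tA$ be a definable path. Then $\tp\circ\gamma=c\circ s$, where $s$ is a nondecreasing map of $I$ onto a real interval $[0,\ell]$ and $c:[0,\ell]\to\RR^n$ is Lipschitz.
\end{lema}
\begin{proof}
For every real $\eps>0$, the image of $\gamma$ is covered by finitely many closed definable sets whose projections have diameter less than $\eps$. By o-minimality,
\begin{equation}\label{osc}
\text{$I$ is a finite union of closed intervals on which $\tp\gamma$ varies by less than $\eps$.}
\end{equation}

Since $A$ is abelian, it carries a translation invariant finitely additive probability measure $\mu$ defined on all subsets. Choose a definable $D\subset A$ such that $D$ contains the preimage of a neighbourhood of $0$ and $\pi(D)$ lies in the open ball of radius $1/8$ about $0$. Finitely many translates of $D$ cover $A$, so $\mu(D)>0$. The function $\nu(x)=\mu(D\,\triangle\,(D+px))$ is subadditive on $\tA$. If $0<|\tp x|\leq1/4$, take a positive integer $j$ with $1/4\leq j|\tp x|\leq1/2$. Then $D$ and $D+p(jx)$ are disjoint, so $2\mu(D)=\nu(jx)\leq j\nu(x)$. Therefore
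\begin{equation}\label{nu}
\nu(x)\geq4\mu(D)|\tp x|\quad\text{whenever }|\tp x|\leq1/4.
\end{equation}
By uniform finiteness there is $N\in\mathbb N$ such that, for all $a\in A$, the set $\{t\in I:a\in D+p\gamma(t)\}$ is a union of at most $N$ points and intervals. So if $t_0<\dots<t_m$, each $a$ belongs to at most $2N$ of the sets $(D+p\gamma(t_k))\,\triangle\,(D+p\gamma(t_{k-1}))$. Hence $\sum_k\nu(\gamma(t_k)-\gamma(t_{k-1}))\leq2N$. Refining the partition by (\ref{osc}) and applying (\ref{nu}), we see that every polygon inscribed in $\tp\gamma$ has length at most $N/(2\mu(D))$.

Let $s(t)\in\RR$ be the supremum of the lengths of the polygons inscribed in $\tp\gamma|_{[0,t]}$, and let $\ell=s(1)$. Given $\eps$, by (\ref{osc}) there is an inscribed polygon from $t=0$ to $t=1$ of length greater than $\ell-\eps$ with sides shorter than $\eps$. Then $s$ increases by less than $2\eps$ between consecutive vertices. So $s(I)$ is dense in $[0,\ell]$, and by saturation it equals $[0,\ell]$. Since $|\tp\gamma(t)-\tp\gamma(t')|\leq|s(t)-s(t')|$, the lemma follows.
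\end{proof}

\begin{lema}\label{indep}
There are definable $C^r$ paths $\gamma_1,\dots,\gamma_n:I\to\tA$ and a basis $v_1,\dots,v_n$ of $\RR^n$ such that
\begin{itemize}
\item[\rm(i)] $\gamma_1'(t_1),\dots,\gamma_n'(t_n)$ is a basis of $\fa$ for all $t_1,\dots,t_n\in I$,
\item[\rm(ii)] for every integer $m\geq1$ there are a real $\zeta>0$ and points $t_{i,0}<\dots<t_{i,m}$ of $I$ such that, for all $i$ and $k$, the displacement of $\gamma_i$ on $[t_{i,k-1},t_{i,k}]$ is within $\zeta/m$ of $\zeta v_i$.
\end{itemize}
\end{lema}
\begin{proof}
As $\tA$ is definably path connected, there are $n$ definable paths with linearly independent displacements. Cut them into pieces which are $C^r$ away from their endpoints. By multilinearity of the determinant we can keep one piece of each path so that the displacements remain independent. Since $\tp$ is locally constant, we can shorten these pieces without changing their displacements. We obtain $C^r$ paths $\gamma_i:I\to\tA$ with independent displacements. Write $\tp\gamma_i=c_is_i$ as in Lemma \ref{rect}, with $c_i$ defined on $[0,\ell_i]$, and put
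$$F(t)=\sum_i\gamma_i(t_i),\qquad C(\sigma)=\sum_ic_i(\sigma_i).$$
Let $X\subset I^n$ be the set of critical points of $F$. By $C^1$ cell decomposition $\dim F(X)<n$, so $Y=\tp F(X)$ is closed and has measure zero by Fact \ref{f:pi}. The map $C$ is Lipschitz, so the area formula \cite[3.2.3]{Fe} shows that $\det dC=0$ almost everywhere on $C^{-1}(Y)$. On the other hand, by Fubini's theorem,
$$\int\det dC=\det\big(c_1(\ell_1)-c_1(0),\dots,c_n(\ell_n)-c_n(0)\big)\neq0.$$
Hence there is an interior point $\sigma\notin C^{-1}(Y)$ such that the derivatives $v_i=c_i'(\sigma_i)$ exist and form a basis. For a small real $\zeta_0>0$, the box $\prod_i[\sigma_i,\sigma_i+\zeta_0]$ misses $C^{-1}(Y)$. Restrict $\gamma_i$ to a closed interval which $s_i$ maps onto $[\sigma_i,\sigma_i+\zeta_0]$. The product of these intervals misses $X$, which gives (i) after reparametrization. For (ii), choose $t_{i,k}$ with $s_i(t_{i,k})=\sigma_i+k\zeta$, where $\zeta$ is small in terms of $m$, and use the differentiability of $c_i$ at $\sigma_i$.
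\end{proof}

From now on we fix a finite group $W$ acting on $A$ by definable automorphisms. (For the abelian case of Theorem \ref{main}, the trivial group suffices.) It acts on $\tA$, linearly on $\fa$, and linearly on $\RR^n$ preserving $\ZZ^n$, and $\tp$ is equivariant. Over $\RR$, the group $W$ has finitely many $n$-dimensional representations up to isomorphism, and all can be taken orthogonal. By transfer, there is a real Euclidean space $E$ with an orthogonal action of $W$ such that $\fa$ is isomorphic to $E(R)=E\otimes R$. We call any equivariant $R$-linear isomorphism $g:\fa\to E(R)$ a \emph{frame}. To compute determinants we fix a basis of $\fa$ and an orthonormal basis of $E$. For $e\in E$ and a real $\eta>0$, consider the convex cone
$$K(e,\eta)=\{\lambda y:\lambda\in R,\ \lambda>0,\ y\in E(R),\ |y-e|<\eta\}.$$

\begin{teo}\label{straight}
There is a basis $e_1,\dots,e_n$ of $E$ with the following property. For every real $\eta>0$ there are a frame $g$ and definable $C^r$ paths $\alpha_1,\dots,\alpha_n:I\to\tA$ with linearly independent displacements such that $g\alpha_j'(t)\in K(e_j,\eta)$ for all $j$ and $t$.
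\end{teo}
\begin{proof}
Take $\gamma_i$ and $v_i$ from Lemma \ref{indep}. For a frame $g$ let $\tau_i^g(t)=g\gamma_i'(t)/|g\gamma_i'(t)|$. For each $m$ choose points $t_{i,k}$ as in Lemma \ref{indep}(ii).

\emph{Step 1: a balanced frame.} Consider the semialgebraic function on frames
$$\Phi(g)=|\det g|^{-m}\prod_{i=1}^n\prod_{k=1}^m|g\gamma_i'(t_{i,k})|.$$
By Hadamard's inequality and Lemma \ref{indep}(i),
$$\Phi(g)\geq\prod_{k=1}^m\big|\det\big(\gamma_1'(t_{1,k}),\dots,\gamma_n'(t_{n,k})\big)\big|>0.$$
So there is a frame $g_m$ with $\Phi(g_m)<2\inf\Phi$. Put $\tau_{i,k}=\tau_i^{g_m}(t_{i,k})$ for $1\leq k\leq m$, and $\kappa=4^{-n-1}$.

\smallskip\noindent\emph{Claim: If $U\subset E$ is a $W$-invariant subspace of dimension $d$, then the number $M$ of pairs $(i,k)$ with $\tau_{i,k}$ at distance at most $\kappa$ from $U(R)$ is less than $(d+\frac12)m$.}
\smallskip

Indeed, let $a$ be multiplication by $\kappa$ on $U$ and the identity on $U^\perp$. Then $ag_m$ is a frame. We have $|a\tau_{i,k}|\leq1$ for all pairs, and $|a\tau_{i,k}|\leq2\kappa$ for the $M$ pairs in question. If $M\geq(d+\frac12)m$ then
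$$\Phi(ag_m)/\Phi(g_m)\leq\kappa^{-dm}(2\kappa)^M\leq2^{nm}\kappa^{m/2}=2^{-m},$$
contrary to the choice of $g_m$. This proves the claim.

\emph{Step 2: passing to the limit.} Call $(i,k)$ \emph{good} if $|\tau_i^{g_m}(t)-\tau_{i,k}|\leq m^{-1/2}$ for all $t\in[t_{i,k-1},t_{i,k}]$. The coordinates of the paths $\tau_i^g$ form a definable family of continuous functions $I\to[-1,1]$. So there is $N$, independent of $g$, such that for each of these functions $I$ splits into at most $N$ intervals of monotonicity. Thus polygons inscribed in $\tau_i^g$ have length at most $2nN$, and at most $2n^2N\sqrt m$ pairs fail to be good. For large $m$ this is less than $m/2$.

Let $P_i^m=\{\st(\tau_{i,k}):(i,k)\text{ is good}\}$, a nonempty subset of the unit sphere of $E$. Along a subsequence of $m$, each $P_i^m$ converges in the Hausdorff metric to a compact set $P_i$. Let $J\subset\{1,\dots,n\}$ and let $U$ be an invariant subspace of dimension $d<|J|$. More than $(d+\frac12)m$ good pairs have $i\in J$. By the claim, $\bigcup_{i\in J}P_i^m$ has a point at distance at least $\kappa$ from $U$, and hence so has $\bigcup_{i\in J}P_i$. We conclude that
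\begin{equation}\label{hall}
\dim\spn\{wy:w\in W,\ i\in J,\ y\in P_i\}\geq|J|\quad\text{for all }J.
\end{equation}

\emph{Step 3: a common basis.} Choose finite sets $Q_i\subset P_i$ with the same span as $P_i$, and let $\Omega=\{(w,i,y):w\in W,\ 1\leq i\leq n,\ y\in Q_i\}$. We apply Fact \ref{f:edmonds} to the families $(w,i,y)\mapsto wv_i\in\RR^n$ and $(w,i,y)\mapsto wy\in E$. Let $D$ be the largest minimizer. It is invariant under the action of $W$ on the first coordinate. Let $J$ be the set of indices $i$ which occur in no element of $D$. The first span in $d(D)$ contains $v_i$ for all $i\notin J$, and the second has dimension at least $|J|$ by (\ref{hall}). So $d(D)\geq n$, and there are triples $(w_j,i_j,y_j)$, $j=1,\dots,n$, such that the $w_jv_{i_j}$ form a basis of $\RR^n$ and the $e_j:=w_jy_j$ form a basis of $E$.

Given $\eta$, take $m$ large in the subsequence and $g=g_m$. Choose good pairs $(i_j,k_j)$ with $|\tau_{i_j,k_j}-y_j|<\eta/2$. Let $\alpha_j$ be the restriction of $w_j\circ\gamma_{i_j}$ to $[t_{i_j,k_j-1},t_{i_j,k_j}]$, reparametrized affinely. Since $g$ is equivariant and $m^{-1/2}<\eta/2$, we have $g\alpha_j'(t)\in K(e_j,\eta)$. The displacement of $\alpha_j$, divided by $\zeta$, tends to $w_jv_{i_j}$ as $m$ grows. So the displacements are independent for large $m$, as required.
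\end{proof}

\section{Diffeomorphism types of abelian groups}\label{s:abelian}
We start with two standard arguments, adapted to our setting.

\begin{lema}\label{proper}
Let each of $X$ and $Y$ be either $\tA$ or $V^n$. Let $f:X\to Y$ be a locally definable $C^r$ map with everywhere invertible differential, such that preimages of bounded sets are bounded. Then $f$ is a $C^r$-diffeomorphism with locally definable inverse.
\end{lema}
\begin{proof}
Let $D\subset Y$ be definable and definably compact. Then so is $f^{-1}(D)$, and $f^{-1}(D)\to D$ is a local homeomorphism. So each point of $D$ has an evenly covered neighbourhood. Triangulate $D$ so that $f$ is definably trivial over each open simplex. By the previous remark, the sheets over an open simplex extend to disjoint sheets over its closure, which exhaust the preimage of the closure. Gluing them, we see that $f$ is trivial over the star of each vertex. Thus $f$ is a definable covering over $D$, and definable paths and homotopies in $Y$ lift uniquely (see \cite[\S2]{EO}). Both $X$ and $Y$ are definably path connected and definably simply connected, so $f$ is bijective. The inverse function theorem gives the rest.
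\end{proof}

\begin{lema}\label{sign}
Let $\phi$ be a locally definable $C^r$-diffeomorphism of $V^n$ and let $B\in GL(n,\RR)$. If $\phi-B$ is bounded, then $\det d\phi_0$ and $\det B$ have the same sign.
\end{lema}
\begin{proof}
We may assume $\phi(0)=0$. Consider maps from the unit sphere to $R^n\setminus\{0\}$. For $k\in\mathbb N$, the maps $x\mapsto\phi(sx)/s$ with $0<s\leq k$ give a definable homotopy from $d\phi_0$ to $x\mapsto\phi(kx)/k$. For large $k$, the latter is linearly homotopic to $B$. Now an invertible linear map is semialgebraically homotopic to the inclusion or to a reflection, according to the sign of its determinant. These two maps are not homotopic over $\RR$, so they are not definably homotopic by the comparison theorems of \cite{BO} (see \cite[\S2]{Ba}).
\end{proof}

Next we approximate $\tp$ by a map whose differentials lie in a \emph{convex} set of isomorphisms. It is this convexity that will allow us to average translates of the map.

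\begin{lema}\label{chart}
There is a convex set $\mathcal K$ of $R$-linear isomorphisms $\fa\to R^n$ such that, for every real $\eps>0$, there is a $W$-equivariant locally definable $C^r$ map $u:\tA\to V^n$ with $du_x\in\mathcal K$ and $|u(x)-\tp(x)|\leq\eps$ for all $x$.
\end{lema}
\begin{proof}
It suffices to find $\mathcal K$ and $u$ with $u-\tp$ bounded. Indeed, we can then replace $u$ by $x\mapsto u(kx)/k$ for a large integer $k$, whose differential at $x$ is $du_{kx}$.

Let $e_1,\dots,e_n$ be as in Theorem \ref{straight}, and let $q_1,\dots,q_n\in E$ be the dual basis. Put $\Omega=W\times\{1,\dots,n\}$, ordered in some way, and $q_{(w,i)}=wq_i$. The letter $\Sigma$ will range over the $n$-element subsets of $\Omega$, and $\det q_\Sigma$ denotes the determinant of $(q_\omega)_{\omega\in\Sigma}$. We use the same notation for other families. Choose a real $\delta>0$ such that
\begin{equation}\label{cones}
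\det q_\Sigma\det\xi_\Sigma>0\quad\text{whenever $\det q_\Sigma\neq0$ and $\xi_\omega\in K(q_\omega,\delta)$ for all $\omega\in\Sigma$.}
\end{equation}
Then choose a real $\eta>0$ such that any $n$ vectors taken from $K(e_1,\eta),\dots,K(e_n,\eta)$ form a basis, oriented like $e_1,\dots,e_n$, whose dual basis lies in $K(q_1,\delta),\dots,K(q_n,\delta)$. Both choices are possible by continuity and transfer, because the conditions are unaffected by positive rescalings of the individual vectors. Let $g$ and $\alpha_i$ be given by Theorem \ref{straight} for this $\eta$, and identify $\fa$ with $E(R)$ through $g$.

We extend the $\alpha_i$ periodically. Fix a semialgebraic $C^r$ function $\theta:R\to I$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[2,\infty)$ and $\theta'>0$ on $(0,2)$. For $t\in V$ let
$$\beta_i(t)=\sum_{k\in\ZZ}\big(\alpha_i(\theta(t-k))-\alpha_i(\theta(-k))\big).$$
For $t$ in a bounded set only finitely many terms are nonzero, so $\beta_i$ is locally definable and $C^r$. Moreover $\beta_i(t+1)=\beta_i(t)+\alpha_i(1)-\alpha_i(0)$, and $\beta_i'(t)\in K(e_i,\eta)$ by convexity. Hence
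$$F:V^n\to\tA,\qquad F(t)=\beta_1(t_1)+\dots+\beta_n(t_n),$$
has invertible differential. Let $B\in GL(n,\RR)$ have the displacements of the $\alpha_i$ as columns. Then $\tp F-B$ is $\ZZ^n$-periodic, hence bounded, and $F$ is a diffeomorphism by Lemma \ref{proper}.

Let $f_1,\dots,f_n$ be the coordinates of $F^{-1}$, and $\ell_1,\dots,\ell_n$ those of $B^{-1}$. Put $f_{(w,i)}=f_i\circ w^{-1}$ and $\ell_{(w,i)}=\ell_i\circ w^{-1}$. For every $\omega\in\Omega$, the function $f_\omega-\ell_\omega\tp$ is bounded and the gradient of $f_\omega$ lies in $K(q_\omega,\delta)$. Define
$$u_0=\sum_{\omega\in\Omega}f_\omega\,q_\omega:\tA\to E(R),\qquad M=\sum_{\omega\in\Omega}\ell_\omega\,q_\omega:\RR^n\to E.$$
Both maps are equivariant, and $u_0-M\tp$ is bounded. The differentials of $u_0$ belong to the convex set
$$\mathcal K_0=\Big\{\sum_{\omega\in\Omega}\langle\xi_\omega,\cdot\rangle\,q_\omega:\ \xi_\omega\in K(q_\omega,\delta)\Big\}.$$
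By the Cauchy--Binet formula, an element of $\mathcal K_0$ has determinant $\sum_\Sigma\det q_\Sigma\det\xi_\Sigma$, which is positive by (\ref{cones}).

It remains to show that $M$ is invertible, for then $u=M^{-1}u_0$ and $\mathcal K=M^{-1}\mathcal K_0$ are as required. We have $\det M=\sum_\Sigma\det q_\Sigma\det\ell_\Sigma$, and the term with $\Sigma=\{1\}\times\{1,\dots,n\}$ is nonzero. Consider any nonzero term, and let $\phi=(f_\omega\circ F)_{\omega\in\Sigma}:V^n\to V^n$. By (\ref{cones}), the Jacobian of $\phi$ has everywhere the sign of $\det q_\Sigma\det(e_1,\dots,e_n)$. Also, $\phi$ is at bounded distance from the invertible linear map $(\ell_\omega\circ B)_{\omega\in\Sigma}$. By Lemmas \ref{proper} and \ref{sign}, its Jacobian has the sign of $\det\ell_\Sigma\det B$. So every nonzero term has the sign of $\det(e_1,\dots,e_n)\det B$, and $\det M\neq0$.
\end{proof}

The map $u$ need not be compatible with $\ker p$. To correct this we average its translates. The partition of unity is taken on the target and evaluated at the unknown value of the new map. In this way its derivatives contribute only an invertible factor to the differential.

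\begin{teo}\label{periodic}
For every real $\eps>0$ there is a $W$-equivariant locally definable $C^r$-diffeomorphism $h:\tA\to V^n$ such that $|h(x)-\tp(x)|\leq\eps$ and $h(x+\lambda)=h(x)+\tp(\lambda)$ for all $x\in\tA$ and $\lambda\in\ker p$.
\end{teo}
\begin{proof}
For $k\in\ZZ^n$, let $\lambda_k$ be the element of $\ker p$ with $\tp(\lambda_k)=k$. Fix a $W$-invariant semialgebraic $C^r$ function $\rho:\RR^n\to[0,1]$ with compact support and $\sum_{k\in\ZZ^n}\rho(y-k)=1$. (Take an invariant nonnegative bump function which is positive on $[0,1]^n$, and divide it by the sum of its translates.) Extend $\rho$ to $R^n$. There is a real $C$ with $\sum_k|\nabla\rho(y-k)|\leq C$ for all $y\in V^n$, and we may assume $C\eps\leq1/2$.

Take $u$ from Lemma \ref{chart} and put $u_k(x)=u(x-\lambda_k)+k$, so that $|u_k(x)-\tp(x)|\leq\eps$. Consider the locally definable $C^r$ map
$$\Psi:\tA\times V^n\to V^n,\qquad\Psi(x,y)=\sum_{k\in\ZZ^n}\rho(y-k)\,u_k(x).$$
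Fix $x$. The map $\Psi(x,\cdot)$ takes values in the closed ball of radius $\eps$ about $\tp(x)$. Since $\sum_k\nabla\rho(y-k)=0$, we have
$$\partial_y\Psi(x,y)=\sum_k\langle\nabla\rho(y-k),\cdot\rangle\,\big(u_k(x)-\tp(x)\big),$$
which has operator norm at most $1/2$. So $\Psi(x,\cdot)$ is a contraction. The definable function $|y-\Psi(x,y)|$ attains its minimum on the ball, and the minimum is $0$, as otherwise replacing $y$ by $\Psi(x,y)$ would decrease it. Hence there is a unique $h(x)\in V^n$ with
$$h(x)=\Psi(x,h(x)),$$
and $|h(x)-\tp(x)|\leq\eps$. The map $h$ is locally definable. By the implicit function theorem it is $C^r$, and
$$\big(\mathrm{id}-\partial_y\Psi(x,h(x))\big)\circ dh_x=\sum_k\rho(h(x)-k)\,du_{x-\lambda_k}.$$
The right hand side is a convex combination of elements of $\mathcal K$, so it is invertible. Thus $dh_x$ is invertible, and $h$ is a diffeomorphism by Lemma \ref{proper}. Finally, $\Psi(x+\lambda_k,y+k)=\Psi(x,y)+k$ and $\Psi(wx,wy)=w\Psi(x,y)$. The uniqueness of the fixed point gives the two equivariance properties.
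\end{proof}

\begin{cor}\label{abelian}
For every real $\eps>0$ there is a $W$-equivariant definable $C^r$-diffeomorphism $h:A\to\LL(A)(R)$ with $|h(x)-\pi(x)|<\eps$ for all $x\in A$.
\end{cor}
\begin{proof}
The action of $W$ on $\LL(A)$ extends to $A_1=\LL(A)(R)$, and $\LL(A_1)=\LL(A)$ with the same action. Apply Theorem \ref{periodic} to $A$ and to $A_1$ with a sufficiently small real constant, obtaining $h_0:\tA\to V^n$ and $h_1:\tA_1\to V^n$. Then $h_1^{-1}\circ h_0$ descends to the required map. It is definable because some definable subset of $\tA$ projects onto $A$.
\end{proof}

\section{Diffeomorphism types of definable groups}\label{s:groups}
We first collect some properties of linear groups, which are essentially well known. We use the theorem of Peterzil, Pillay and Starchenko \cite[\S4]{PPS2} that a definably compact definable subgroup of $GL(N,R)$ is semialgebraic.

\begin{lema}\label{linear}
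{\rm(i)} Let $L$ be a compact Lie group and let $H\leq L(R)$ be definable. Then $yHy^{-1}=\st(H)(R)$ for some $y\in L(R)$ with $\st(y)=1$. In particular $H=\st(H)(R)$ if $H$ is normal.

{\rm(ii)} If $H$ is linear, there is a definable isomorphism $\iota:H\to\LL(H)(R)$ with $\st\circ\iota=\pi$.

{\rm(iii)} Definable subgroups, definable quotients and finite products of linear groups are linear. A definably compact group $H$ is linear if $H^0$ is linear or semisimple.
\end{lema}
\begin{proof}
(i) The group $H$ is a member of a semialgebraic family, defined over $\RR$, of closed subgroups of $L$. The closed subgroups of $L$ fall into countably many conjugacy classes \cite[\S1.7]{Pa}. So a semialgebraic set of representatives for conjugacy in the family is countable, hence finite. By transfer, $yHy^{-1}=M(R)$ for some $y\in L(R)$ and some closed $M\leq L$. Conjugating further by $\st(y)^{-1}$ we may assume $\st(y)=1$, and then $M=\st(H)$.

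(ii) A definably compact subgroup of $GL(N,R)$ is semialgebraic, so by transfer it is conjugate into $O(N,R)$. By (i), $H$ is definably isomorphic to $M(R)$ for a compact Lie group $M$. By Fact \ref{f:pi}(ii), this induces a Lie isomorphism $M\to\LL(H)$. Extend it to $R$ and compose.

(iii) Subgroups and products are clear, and quotients follow from (i) and (ii). If $H^0$ is linear, induce a faithful representation of $H^0$ up to $H$. Now let $H$ be definably connected and semisimple. By Fact \ref{f:str} we may assume that it is semialgebraic without parameters. Take a Lie isomorphism $\phi$ of $H(\RR)$ onto some $M\leq O(N,\RR)$. As the centres are finite, the graph of $\phi$ is the identity component of the semialgebraic group $\{(x,y)\in H(\RR)\times M:\Ad(y)\circ d\phi=d\phi\circ\Ad(x)\}$. So $\phi$ is semialgebraic and extends to $R$.
\end{proof}

\begin{lema}\label{enlarge}
Let $G$, $Z$ and $S$ be as in Fact \ref{f:str}. Every linear definable subgroup $H$ of $G$ is contained in a linear definable subgroup $H_1$ with $S\leq H_1$ and $G=ZH_1$.
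\end{lema}
\begin{proof}
Let $Z_1$ be a definably connected linear subgroup of $Z$ of maximal dimension. By Lemma \ref{linear}(iii) it contains every definably connected linear subgroup of $Z$, so it is normal in $G$. The normal subgroup $M=Z_1S$ is linear, being a quotient of $Z_1\times S$. With $j=|Z\cap S|$, the formula $\chi(zs)=z^j$ defines a homomorphism $\chi:G^0\to Z$. The group $\chi(H^0)$ is linear, so it lies in $Z_1$. Since $M$ has finite index in $\chi^{-1}(Z_1)$, we get $H^0\leq M$. Thus $F=HM/M$ is finite.

The group $Q=G^0/M$ is abelian and definably connected, hence divisible. Let $Q_0$ be its torsion subgroup. Then $(G/M)/Q_0$ is an extension of the finite group $G/G^0$ by the $\mathbb Q$-vector space $Q/Q_0$. Finite groups have trivial $H^1$ and $H^2$ with such coefficients. So $Q/Q_0$ has a complement, and after a conjugation this complement contains the image of $F$. Its preimage in $G/M$ is locally finite, so it contains a finite group $F_1\geq F$ which maps onto $G/G^0$. Let $H_1$ be the preimage of $F_1$ in $G$. Then $H_1^0=M$, so $H_1$ is linear, and it has the required properties.
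\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equi}]
Theorem \ref{main} is contained in the case $H=1$ of Theorem \ref{equi}, which we now prove. Take $H_1$ from Lemma \ref{enlarge} and put
$$L=\LL(G),\quad T=\pi(Z),\quad\Gamma=Z\cap H_1,\quad W=G/G^0.$$
By Lemma \ref{linear}(ii) there is a definable isomorphism $\iota:H_1\to\pi(H_1)(R)$ with $\st\circ\iota=\pi$. By Lemma \ref{linear}(i), after conjugating $\iota$ we may assume $\iota(H)=\pi(H)(R)$. We also have $\iota(\Gamma)=\pi(\Gamma)(R)$, since $\Gamma$ is normal in $H_1$.

The group $W$ acts by conjugation on $Z$ and on $\Gamma$. As $L^0$ centralizes $T$, it also acts on the matrix algebra $\mathcal E$ spanned by $T$, by isometric automorphisms. For $a\in H_1$, the matrices $\iota(a)$ and $\pi(a)$ lie in the same coset of $L^0(R)$, so they act in the same way on $T(R)$. Since $H_1$ maps onto $W$, it follows that $\iota|_\Gamma$ is $W$-equivariant.

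\smallskip\noindent\emph{Claim: There is a $W$-equivariant definable $C^r$-diffeomorphism $h_Z:Z\to T(R)$ such that $h_Z(1)=1$, $|h_Z(z)-\pi(z)|<\eps/2$ and $h_Z(zc)=h_Z(z)\iota(c)$ for all $z\in Z$ and $c\in\Gamma$.}
\smallskip

Assuming the claim, we define
$$h(za)=h_Z(z)\,\iota(a)\qquad(z\in Z,\ a\in H_1).$$
By Facts \ref{f:pi}(ii) and \ref{f:str} we have $G^{00}=Z^{00}S^{00}$, and since $S\leq H_1$ this gives $T\cap\pi(H_1)=\pi(\Gamma)$. The multiplication maps
$$Z\times H_1\to G,\qquad T(R)\times\pi(H_1)(R)\to L(R)$$
are surjective submersions. Their fibres are the orbits of the actions $(z,a)\mapsto(zc,c^{-1}a)$ of $\Gamma$ and of $\pi(\Gamma)(R)$ respectively, and the diffeomorphism $h_Z\times\iota$ matches these fibres. So $h$ is well defined and is a definable $C^r$-diffeomorphism. It satisfies (i), and it extends $\iota$, which gives (iii). For $a,b,b'\in H_1$ and $z\in Z$,
$$h(bzab')=h_Z(bzb^{-1})\,\iota(bab')=\iota(b)\,h_Z(z)\,\iota(a)\,\iota(b'),$$
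which gives (ii).

\smallskip\noindent\emph{Proof of the Claim.} Let $\delta>0$ be a small real number. By Corollary \ref{abelian} (trivially if $Z=\Gamma$), there is a $W$-equivariant definable $C^r$-diffeomorphism
$$\bar h:Z/\Gamma\to T(R)/\pi(\Gamma)(R)$$
such that, for all $z\in Z$, the coset $\bar h(z\Gamma)$ has a point within $\delta$ of $\pi(z)$. We shall lift $\bar h$ to $Z$.

Cover $Z/\Gamma$ by finitely many definable open sets $U_\nu$ having definable $C^r$ sections $s_\nu:U_\nu\to Z$. Refining the cover, we may assume that each $\pi s_\nu(U_\nu)$ has diameter less than $\delta$. Pick $y_\nu\in\pi s_\nu(U_\nu)$, and define $f_\nu(s_\nu(b)c)=y_\nu\iota(c)$ for $b\in U_\nu$ and $c\in\Gamma$. With a definable $C^r$ partition of unity $(\rho_\nu)$ subordinate to the cover, put
$$f_0(z)=\sum_\nu\rho_\nu(z\Gamma)f_\nu(z),\qquad f=\frac1{|W|}\sum_{w\in W}w^{-1}\circ f_0\circ w.$$
Then $f:Z\to\mathcal E(R)$ is definable, $C^r$ and $W$-equivariant. It satisfies $f(zc)=f(z)\iota(c)$ for $c\in\Gamma$, and $|f(z)-\pi(z)|<\delta$.

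Let $h_Z(z)$ be the point of the coset $\bar h(z\Gamma)$ nearest to $f(z)$. The cosets are isometric translates of the submanifold $\pi(\Gamma)(R)$, which is defined over $\RR$, and the distance in question is less than $2\delta$. By the tubular neighbourhood theorem and transfer, for small $\delta$ the nearest point is unique and is a $C^r$ function of $z$. By uniqueness, $h_Z$ is $W$-equivariant and $h_Z(zc)=h_Z(z)\iota(c)$. Thus $h_Z$ is a map of principal bundles over the diffeomorphism $\bar h$, and so it is a diffeomorphism. Moreover $|h_Z(z)-\pi(z)|<3\delta$. Finally, $h_Z(1)$ is fixed by $W$, so we can replace $h_Z$ by $h_Z(1)^{-1}h_Z$, at the cost of changing $3\delta$ to $6\delta$.
\end{proof}

\begin{obs}\label{sharp}
Theorem \ref{equi} is sharp in two respects. First, if $h$ satisfies (ii) then $h|_H$ is a faithful definable representation, so $H$ must be linear. Second, we cannot ask for $\st\circ h=\pi$. Let $\mathcal R$ be a pure real closed field and let $G=[0,1)$ with addition modulo $1$. If $\st\circ h=\pi$, the standard part of the graph of $h$ would be the graph of a constant speed parametrization of the circle. The latter is not semialgebraic, whereas standard parts of bounded semialgebraic sets are \cite{MS}.
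\end{obs}

For Corollary \ref{class} we use Shiota's o-minimal Hauptvermutung \cite[Thm.1.1]{Sh1}, which states that definably homeomorphic compact polyhedra over $R$ are PL homeomorphic.

\begin{proof}[Proof of Corollary \ref{class}]
Let $X$ and $Y$ be compact real semialgebraic sets, triangulated semialgebraically. By the Hauptvermutung and transfer, $X(R)$ and $Y(R)$ are definably homeomorphic if and only if the two real polyhedra are PL homeomorphic. Together with Theorem \ref{main}, this gives (i) and (ii). For (iii), approximate a diffeomorphism $\LL(G)\to\LL(H)$ in the $C^1$ topology by a polynomial map, and compose with the nearest point retraction onto $\LL(H)$. The result is a semialgebraic smooth diffeomorphism. Extend it to $R$ and apply Theorem \ref{main}.
\end{proof}

\begin{obs}
The converse of Corollary \ref{class}(iii) follows from Theorem \ref{main} and the smooth uniqueness theorem in Shiota's preprint \cite[Thm.$2'$]{Sh2}. We do not decide whether definably homotopy equivalent definably compact groups are definably homeomorphic. By \cite[Cor.1.3]{Ba} and Corollary \ref{class}(ii), this is now a question about compact Lie groups only.
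\end{obs}

\begin{proof}[Proof of Corollary \ref{general}]
(i) Let $C=H\cap Z(G)$. Then $H/C$ embeds in $G/Z(G)$, which is linear through the adjoint representation \cite{OPP}. Apply Theorem \ref{equi} to $H/C\leq G/C$. By its conclusions (ii) and (iii), we obtain a diffeomorphism of $G/H$ onto $\LL(G/C)(R)/\LL(H/C)(R)$. By exactness of $\LL$, this space is $\LL(G)(R)/\LL(H)(R)$.

(ii) Let $N$ be the largest normal torsion-free definable subgroup of $G$. Conversano \cite{Co} proved that $G/N=KH$ with $K\cap H=1$, where $K$ is a definably connected definably compact subgroup and $H$ is a torsion-free definable subgroup. She deduced that $G$ is definably homeomorphic to $K\times R^s$; we check that this holds in class $C^r$.

The preimage $P$ of $H$ in $G$ is torsion-free, and the orbit map $K\to G/P$ is a definable $C^r$-diffeomorphism. By Theorem \ref{main}, $G/P$ is definably $C^r$-diffeomorphic to $L(R)$, where $L=\LL(K)$. By \cite{PS} there is a chain of definable subgroups $P=P_0\rhd P_1\rhd\dots\rhd P_s=1$ such that each $Q_j=P_j/P_{j+1}$ admits a definable $C^r$-diffeomorphism $\theta_j:Q_j\to R$. We show by induction that $G/P_j$ is definably $C^r$-diffeomorphic to $L(R)\times R^j$.

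The map $q:G/P_{j+1}\to G/P_j$ is a principal $Q_j$-bundle. Take finitely many definable $C^r$ local sections $s_\nu$ whose domains cover the base, and a subordinate partition of unity $(\rho_\nu)$. Write $x=s_\nu(q(x))c_\nu(x)$ with $c_\nu(x)\in Q_j$, and put
$$f(x)=\sum_\nu\rho_\nu(q(x))\,\theta_j(c_\nu(x)).$$
Translations of $Q_j$ preserve the orientation, as $Q_j$ is definably connected. So on each fibre of $q$, the function $f$ is a convex combination of increasing diffeomorphisms onto $R$, and hence is one itself. Therefore $(q,f):G/P_{j+1}\to G/P_j\times R$ is a definable $C^r$-diffeomorphism, which completes the induction.
\end{proof}

\end{document}
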